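\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Value groups and local monomialization in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we determine the value groups along which a generically finite map of surfaces can fail to have a local monomial form.

Our setting is the following. $K^*/K$ is a finite separable field extension, and $R$ and $S$ are two dimensional excellent regular local rings with quotient fields $K$ and $K^*$. The ring $S$ dominates $R$, a valuation $\nu^*$ of $K^*$ dominates $S$, and $\nu=\nu^*|K$. The residue field $k$ of $R$ is algebraically closed of characteristic $p>0$. The characteristic of $K$ may be $p$ or zero. A {\it transform} of $R$ or $S$ is a ring obtained from it by a finite sequence of quadratic transforms along the valuation.

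\subsection{Local monomialization.}

\begin{Definition}
$R\to S$ is {\it monomial} if there are regular parameters $u,v$ in $R$ and $x,y$ in $S$, and units $\delta_1,\delta_2\in S$, such that
$$
u=\delta_1x^ay^b,\qquad v=\delta_2x^cy^d,\qquad ad-bc\ne 0 .
$$
It is {\it strongly monomial} if we can take $u=\delta_1x^a$ and $v=y$. A {\it (strong) local monomialization} of $R\to S$ is a (strongly) monomial extension $R'\to S'$, where $R'$ and $S'$ are transforms of $R$ and $S$.
\end{Definition}

By Abhyankar's factorization theorem (Theorem 3 \cite{Ab}), nothing is gained in dimension two by allowing arbitrary birational regular extensions in place of transforms.

For function fields of characteristic zero, local monomialization holds in every dimension, by work of Cutkosky \cite{C1}. In residue characteristic $p$, it holds in dimension two if $\nu^*/\nu$ has no defect. This was proven by Cutkosky and Piltant for function fields over an algebraically closed field \cite{CP}, and by Cutkosky for excellent local rings (Theorem 1.4 \cite{C3}). With defect it can fail: Theorem 1.4 \cite{C2} gives a counterexample, whose value group is $\ZZ[1/p]$. The question of when a local monomialization exists is posed in the introduction to \cite{C3}.

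We show that, apart from an explicit countable list of value groups, no hypothesis on the defect is needed.

\begin{Theorem}\label{ThmA}
Suppose that the value group $\Gamma_{\nu^*}$ is not isomorphic to $\ZZ[1/M]$ for any positive integer $M$ which is divisible by $p$. Then $R\to S$ has a local monomialization along $\nu^*$.
\end{Theorem}

No group can be removed from the list.

\begin{Theorem}\label{ThmB}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $M$ be a positive multiple of $p$. There are a valuation $\nu^*$ of $k(x,y)$ with value group $\ZZ[1/M]$ which dominates $S=k[x,y]_{(x,y)}$, and $u,v\in m_S$ with $k(x,y)/k(u,v)$ finite separable, such that $k[u,v]_{(u,v)}\to S$ has no local monomialization along $\nu^*$.
\end{Theorem}

Theorem \ref{ThmA} applies to all value groups which are not $p$-divisible, and also to $\QQ$ and to every other subgroup of $\QQ$ whose denominators involve infinitely many primes. It covers extensions of arbitrarily large defect. For example, let $\ell\ne p$ be a prime, let $q$ be a power of $p$, and let $\nu^*$ be the valuation of $K^*=k(x,y)$ defined by $y=\sum_{j\ge1}x^{1-\ell^{-j}}$. The automorphisms $y\mapsto y+cx$, $c\in\mathbb F_q$, preserve $\nu^*$, and $\ZZ[1/\ell]/\ZZ$ has no $p$-torsion. So over the fixed field $k(x,y^q-x^{q-1}y)$, the whole degree $q$ is due to defect.

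\subsection{Strong monomialization and log discrepancy.}

Strong local monomialization is also known to fail for some defect extensions (Theorem 7.38 \cite{CP} and \cite{C4}). Defect only occurs when $\Gamma_\nu$ is a nondiscrete subgroup of $\QQ$. For such a valuation, let
$$
A_R(\nu)=\sum_{R'}\nu(m_{R'})\in(0,\infty],
$$
where the sum is over all transforms $R'$ of $R$, including $R$. This is the log discrepancy of $\nu$, which is called thinness in \cite{FJ}. Whether it is finite does not depend on $R$.

\begin{Theorem}\label{ThmC}
Suppose that $\Gamma_\nu$ is a nondiscrete subgroup of $\QQ$.
\begin{enumerate}
\item[1)] If $A_R(\nu)=\infty$, then every extension $R\to S$ has a strong local monomialization along every extension $\nu^*$ of $\nu$ which dominates $S$.
\item[2)] If $A_R(\nu)<\infty$, then some transform of $R$ has a finite extension $S$, with $K^*/K$ separable of degree $p^2$, which has no strong local monomialization along any extension of $\nu$.
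\end{enumerate}
\end{Theorem}

\subsection{Methods.}

We compare the segments leading to $\nu$ and to $\nu^*$ in the valuative trees of Favre and Jonsson \cite{FJ}. The facts about these segments which we need are proven in Section \ref{SecPre}. Statement 1) of Theorem \ref{ThmC} comes from following the different along the segment, in the spirit of the different function of Cohen, Temkin and Trushin \cite{CTT}.

When the log discrepancy is finite, we look for monomial forms at points where two exceptional curves cross. It was already observed, for the example of Theorem 7.38 \cite{CP}, that monomial forms can exist away from the stable forms of that paper. For value groups which are not $p$-divisible, we use an argument of Kaplansky \cite{Ka} to reduce the map to an additive polynomial. A descent on Farey fractions then produces infinitely many crossings at which its leading term dominates. The extensions in Theorem \ref{ThmB} and in 2) of Theorem \ref{ThmC} are small deformations of purely inseparable ones, as in Kuhlmann's construction of dependent defect extensions \cite{Ku}.

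We do not treat higher dimensions, or residue fields which are not algebraically closed. When the value group is $\ZZ[1/M]$ with $p\mid M$ and the log discrepancy is finite, we do not decide which individual extensions can be monomialized.

\section{Notation and Preliminaries}\label{SecPre}

\subsection{Local algebra.}
We write $m_R$ for the maximal ideal of a local ring $R$, $\hat R$ for its completion, and $V_\nu$ for the valuation ring of $\nu$. If $\nu$ dominates a two dimensional regular local ring and has the same residue field, then $V_\nu$ is the union of the transforms of that ring (Lemma 12 \cite{Ab}). We use the fundamental inequality for finite extensions of valued fields (Section 11, Chapter VI \cite{ZS}) without further comment.

Let $R'\subset S'$ be regular local rings, with $S'$ essentially of finite type over $R'$ and with finite separable extension of quotient fields. Then $S'$ is the quotient of a localization of some $R'[T_1,\dots,T_r]$ by $r$ equations. Their Jacobian determinant $J(S'/R')$ is nonzero and generates the Fitting ideal of $\Omega_{S'/R'}$, so it annihilates this module (see \cite{LS}). Concatenating presentations shows that $J$ is multiplicative in towers, up to units. For a quadratic transform, $J(S'/R')$ generates $m_{R'}S'$.

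\subsection{Characteristic rings.}\label{SubChar}
In the rest of this section, $\Gamma_\nu$ is a nondiscrete subgroup of $\QQ$. Then $V_\nu$ has residue field $k$ (Theorem 1 \cite{Ab}).

Let $R_0=R$ and let $u_0$ be a regular parameter. Suppose that a transform $R_i$ and a regular parameter $u_i$ have been defined. There is $v_i$ with $(u_i,v_i)=m_{R_i}$ and $\nu(v_i)\notin\ZZ\nu(u_i)$. Otherwise, by subtracting unit multiples of powers of $u_i$, we would obtain second parameters $v$ of arbitrarily large value. Reducing modulo these would show that $\Gamma_\nu=\ZZ\nu(u_i)$. Write
$$
\nu(v_i)/\nu(u_i)=b/n\quad\mbox{in lowest terms},\qquad n_i=n\ge2 .
$$
The next quadratic transforms follow the Euclidean algorithm, and have regular parameters which are Laurent monomials in $u_i,v_i$. They lead to a ring $R_i'$ with parameters $u',v'$ of equal value, where
\begin{equation}\label{eqFarey}
u_i=(u')^{n^-}(v')^{n^+},\qquad v_i=(u')^{b^-}(v')^{b^+},\qquad b^+n^--b^-n^+=1 .
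\end{equation}
Here $n^\pm\ge1$, $n=n^-+n^+$ and $b=b^-+b^+$. We call $(b^-/n^-,b^+/n^+)$ the {\it Farey interval}. It contains $b/n$, and every other fraction in it has denominator greater than $n$. Let $R_{i+1}$ be the quadratic transform of $R_i'$ and let $u_{i+1}=u'$. Then $R_{i+1}$ is a localization of $C_i=R_i[u',v'/u']$, and $u_i,v_i$ are unit multiples of $u_{i+1}^{n},u_{i+1}^{b}$ in $R_{i+1}$.

No formal branch passes through all of the $R_l$ with $l\ge i$, since the orders of the $u_l$ on it would be strictly decreasing positive integers. Thus
\begin{equation}\label{eqUnit}
\mbox{every nonzero element of $\hat R_i$ is a unit times a power of $u_l$ in $\hat R_l$, for $l\gg0$.}
\end{equation}
In particular, $\nu$ extends to the rings $\hat R_i$, and $\Gamma_\nu=\bigcup\ZZ\nu(u_i)$.

\subsection{The segment of a valuation.}
Put $\sigma_i=\sum_{l<i}\nu(v_l)$ and $\sigma_\infty=\lim\sigma_i$. For $\sigma_i<s\le\sigma_{i+1}$, let $\omega_s$ be the monomial valuation of $R_i$ with
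$$
\omega_s(u_i)=\nu(u_i),\qquad \omega_s(v_i)=s-\sigma_i .
$$
Then $\omega_{\sigma_i}=\nu(u_i)\,{\rm ord}_{u_i}$ for $i\ge 1$. The $\omega_s$ are distinct, $\omega_s(f)$ is continuous in $s$ for $0\ne f\in K$, and $\omega_s\le\omega_{s'}\le\nu$ on $R_0$ if $s\le s'$. Each step of the Euclidean algorithm lowers the sum of the values of the parameters by the value of the maximal ideal. Hence
\begin{equation}\label{eqA}
A_{R_0}(\nu)=\nu(u_0)+\sigma_\infty,\qquad A_{R_0}(\omega_s)=\nu(u_0)+s\quad\mbox{for irrational $s$},
\end{equation}
where $A_{R_0}(\omega_s)$ is defined using the transforms along $\omega_s$.

\begin{Lemma}\label{LemOrder}
Let $\mu$ be a real valuation of $K$ which dominates $R_0$, with $\mu(u_0)=\nu(u_0)$.
\begin{enumerate}
\item[1)] If $\mu\le\nu$ on $R_0$, then $\mu=\nu$ or $\mu=\omega_s$ for some $s$.
\item[2)] If $\mu\ge\omega_s$ on $R_0$ and $\sigma_i<s\le\sigma_{i+1}$, then $\mu$ dominates $R_i$, $\mu(u_i)=\nu(u_i)$ and $\mu(v_i)\ge s-\sigma_i$.
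\end{enumerate}
\end{Lemma}

\begin{proof}
Every element of $C_l$ is the product of an element of $R_l$ and a Laurent monomial in $u_l,v_l$. So an inequality on $R_l$ between two valuations which agree on $u_l$ and $v_l$ persists on $C_l$.

1) Suppose that $\mu$ dominates $R_l$, $\mu\le\nu$ on $R_l$ and $\mu(u_l)=\nu(u_l)$. If $\mu(v_l)<\nu(v_l)$, then $\mu$ is monomial in $u_l,v_l$. For otherwise, as $k$ is algebraically closed, there are $n,b>0$ and a unit $c$ with $n\mu(v_l)=b\nu(u_l)$ and
$$
\mu(v_l^n-cu_l^b)>b\nu(u_l)=\nu(v_l^n-cu_l^b).
$$
If $\mu(v_l)=\nu(v_l)$, then $0\le\mu\le\nu$ on $C_l$, and hence on $R_{l+1}$, and $\mu(u_{l+1})=\nu(u_{l+1})$. Either the center of $\mu$ is $(u_{l+1})$, so that $\mu=\omega_{\sigma_{l+1}}$, or we can continue with $R_{l+1}$. If we never stop, then $\mu=\nu$.

2) Suppose that $l<i$, $\mu$ dominates $R_l$, $\mu\ge\omega_s$ on $R_l$ and $\mu(u_l)=\nu(u_l)$. Let $\nu(v_l)/\nu(u_l)=b/n$. Since $\omega_s$ dominates $R_{l+1}$, there is a unit $c\in R_l$ with $\omega_s(v_l^n-cu_l^b)>b\nu(u_l)$. The same inequality holds for $\mu$, so $\mu(v_l)=\nu(v_l)=\omega_s(v_l)$. Thus $\mu\ge\omega_s$ on $C_l$. The center of $\omega_s$ on $C_l$ is a maximal ideal, so it is the center of $\mu$, and our assumptions hold for $l+1$. The statement follows by induction.
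\end{proof}

\subsection{Restriction of segments.}\label{SubRes}
In this subsection $K^*/K$ is any finite extension, of degree $N$. Apply the above construction to $S$ and $\nu^*$. We obtain rings $S_j$ and $S_j'$, parameters $x_j,y_j$ of $S_j$, numbers $n_j^*$ and $\sigma_j^*$, and valuations $\omega_s^*$. We write $\nu$ for $\nu^*$ when taking values, and put $\Lambda_j=\ZZ\nu(x_j)$. By (\ref{eqUnit}), after discarding finitely many of the $S_j$ and renumbering, $u_0$ is a unit times a power of $x_0$ in $S_0$. We always assume this.

\begin{Lemma}\label{LemH}
There is a continuous, strictly increasing function $h$ on $(0,\sigma_\infty^*)$, tending to $\sigma_\infty$, such that $\omega_s^*|K=\omega_{h(s)}$. On an interval where $\sigma_j^*<s<\sigma_{j+1}^*$ and $\sigma_i<h(s)<\sigma_{i+1}$, the ratio $a=\nu(u_i)/\nu(x_j)$ is an integer, and $h$ is piecewise linear with pieces
$$
h(s)-\sigma_i=d(s-\sigma_j^*)+\beta,\qquad \beta\in\Lambda_j,\quad d\in\ZZ_{>0},\quad ad\le N .
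$$
In particular, $\sigma_\infty$ is finite if and only if $\sigma^*_\infty$ is finite.
\end{Lemma}

\begin{proof}
The valuation $\omega_s^*|K$ has a finitely generated value group, so it is not $\nu$. By 1) of Lemma \ref{LemOrder}, it is some $\omega_{h(s)}$. The function $h$ is nondecreasing because restriction preserves inequalities. It has no jumps because $\omega_s^*(f)$ and $\omega_s(f)$ are continuous in $s$, and it is strictly increasing because a valuation has only finitely many extensions to $K^*$. It tends to $\sigma_\infty$ since each $R_i$ is dominated by some $S_j$.

On the given interval, $h(s)-\sigma_i=\omega_s^*(v_i)$, which is piecewise of the form $dt+\beta$ with $t=s-\sigma_j^*$, $d\in\ZZ$ and $\beta\in\Lambda_j$. For irrational $s$, the value group $\ZZ\nu(u_i)\oplus\ZZ(dt+\beta)$ of $\omega_{h(s)}$ is a subgroup of index at most $N$ in $\Lambda_j\oplus\ZZ t$. Thus $a$ is an integer and $ad\le N$.
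\end{proof}

\begin{Lemma}\label{LemDom}
Suppose that $s>0$, $\sigma_j^*\le s<\sigma_{j+1}^*$ and $\sigma_i\le h(s)<\sigma_{i+1}$. Let $S'$ be a transform of $S_j$ such that $\mu(y_j)>s-\sigma_j^*$ for every real valuation $\mu$ which dominates $S'$ and has $\mu(x_j)=\nu(x_j)$. Then $S'$ dominates $R_i$, and $v_i/u_i^l\in m_{S'}$ whenever $0\le l\nu(u_i)\le h(s)-\sigma_i$.
\end{Lemma}

\begin{proof}
Each such $\mu$ satisfies $\mu\ge\omega_{s'}^*$ on $S_j$ for all $s'>s$ which are close to $s$. By 2) of Lemma \ref{LemOrder}, $\mu$ dominates $R_i$ and $\mu(v_i/u_i^l)>0$. The normal Noetherian local domain $S'$ is the intersection of the rings $V_\mu$, and the lemma follows.
\end{proof}

\section{Local monomialization of extensions with arbitrary defect}

Until Subsection \ref{SubProof}, we assume that $\Gamma_{\nu^*}$ is a nondiscrete subgroup of $\QQ$, and we keep the notation of Section \ref{SecPre}. We establish monomialization under three different hypotheses, and combine them at the end of the section.

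\subsection{Large denominators}

\begin{Proposition}\label{PropLarge}
If $n_j^*>N=[K^*:K]$ for some $j\ge1$, then $R_i\to S_j'$ is monomial for some $i$.
\end{Proposition}

\begin{proof}
Use the notation (\ref{eqFarey}) for $S_j$, with parameters $x',y'$ in $S_j'$. Let $s^-=\sigma_j^*+(b^-/n^-)\nu(x_j)$. We claim that $h$ takes none of the values $\sigma_i$ on $(s^-,\sigma_{j+1}^*)$. Suppose that $h(s)=\sigma_i$. The value group of $\omega_{h(s)}$ is $\ZZ\nu(u_i)$, which lies in $\Lambda_j$ by Lemma \ref{LemH}, applied just to the right of $s$. On the other hand, $(s-\sigma_j^*)/\nu(x_j)$ lies in the Farey interval, so $\Lambda_j$ has index at least $n_j^*>N$ in the value group of $\omega_s^*$. This is impossible.

So $h$ maps $(s^-,\sigma_{j+1}^*)$ into a single interval $(\sigma_i,\sigma_{i+1})$. By Lemma \ref{LemDom} with $s=s^-$, $S_j'$ dominates $R_i$. Up to units, $u_0$ is a power of $u_i$ and a power of $x_j$. Hence $u_i$ is a unit multiple of $x_j^a=(x')^{an^-}(y')^{an^+}$ in $S_j'$, where $a\ge1$ is the integer of Lemma \ref{LemH}.

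Suppose that $v_i$ has a prime factor $\pi$ in $S_j'$ other than $x'$ and $y'$. Then $\pi S_j'\cap R_i=v_iR_i$, so the quotient field $F$ of $S_j'/(\pi)$ has degree at most $N$ over that of the discrete valuation ring $R_i/(v_i)$. Let $w$ be a discrete valuation of $F$, with value group $\ZZ$, which dominates $S_j'/(\pi)$. Since $u_i$ is a uniformizer of $R_i/(v_i)$, we have $w(u_i)\le N$. But $w(u_i)\ge n^-+n^+>N$, a contradiction.

Thus $u_i$ and $v_i$ are units times monomials in $x',y'$. The exponent vectors are independent, because $\omega_s^*$ dominates $S_j'$ and gives rationally independent values to $u_i,v_i$ for irrational $s\in(s^-,\sigma^*_{j+1})$.
\end{proof}

\subsection{Infinite log discrepancy}

\begin{Proposition}\label{PropInf}
If $\sigma_\infty=\infty$, then $R\to S$ has a strong local monomialization.
\end{Proposition}

\begin{proof}
Resolve the normalization of $R_0$ in $K^*$ \cite{Li}. For large $j$, $S_j$ dominates the local ring of the resolution at the center of $\nu^*$, and so is a transform of it. We may thus assume that $S_0$ is essentially of finite type over $R_0$.

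Let $s$ be irrational. Each transform $R'$ of $R_0$ along $\omega_{h(s)}$ is dominated by a transform $S'$ of $S_0$ along $\omega_s^*$, and $J(R'/R_0)$ divides $J(S'/S_0)J(S_0/R_0)$. Taking values and using (\ref{eqA}), we find that
$$
\nu(u_0)+h(s)\le\nu(x_0)+s+\nu(J(S_0/R_0)).
$$
So the nondecreasing function $h(s)-s$ is bounded.

Cut each $[\sigma_i,\sigma_{i+1}]$, starting from the left, into closed cells of length $\nu(u_i)$ and a shorter remainder. Discard the remainders, the cells which are not contained in the image of $h$, and the cells which contain a point $h(\sigma_j^*)$. Each $h(\sigma_j^*)$ lies in at most two cells, whose lengths are at most $N\nu(x_{j-1})$ by Lemma \ref{LemH}. Since $\sum\nu(u_i)$ and $\sum\nu(x_j)$ converge, the remaining cells have infinite total length.

Let $h([s,s'])$ be a remaining cell, with $h(s)=\sigma_i+l\nu(u_i)$ and $\sigma_j^*<s<s'<\sigma_{j+1}^*$. By the formula of Lemma \ref{LemH}, the points $s$ and $s'$, and the points between them where the slope of $h$ changes, all lie in $\sigma_j^*+\frac1{N!}\Lambda_j$. So if the slope just to the right of $s$ is at least 2, then $h(s)-s$ increases across $[s,s']$ by at least $\nu(x_j)/N!\ge\nu(u_i)/(N\cdot N!)$. This cannot happen for every remaining cell. Choose a cell for which this slope is 1.

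Then $s-\sigma_j^*=r\nu(x_j)$ for an integer $r$. Let $S'$ be the transform of $S_j$ with parameters $x_j$ and $y=y_j/x_j^r$, and let $R'$ be the transform of $R_i$ with parameters $u_i$ and $v=v_i/u_i^l$. By Lemma \ref{LemDom}, $S'$ dominates $R'$. As before, $u_i$ is a unit times a power of $x_j$. For small $\varepsilon>0$, $\omega_{s+\varepsilon}^*$ is the monomial valuation of $S'$ with weights $\nu(x_j)$ and $\varepsilon$, and $\omega^*_{s+\varepsilon}(v)=\varepsilon$. So $v$ has order 1 modulo $x_j$, and $x_j,v$ are regular parameters in $S'$.
\end{proof}

\subsection{Value groups which are not $p$-divisible}

\begin{Proposition}\label{PropTame}
If $\Gamma_{\nu^*}$ is not $p$-divisible, then $R\to S$ has a local monomialization.
\end{Proposition}

By Proposition \ref{PropInf}, we may assume that $\sigma_\infty$ and $\sigma^*_\infty$ are finite. Only finitely many of the $n_i$ and $n_j^*$ are divisible by $p$. Replace first $R_0$ and then $S_0$ by later rings of their sequences, and put $\rho=\sigma_\infty$ and $\rho^*=\sigma_\infty^*$. We can arrange that $p$ divides none of the $n_i$ and $n_j^*$, that $\rho<\nu(p)$, and that $p$ is either zero or a unit times a power of $x_0$ in $S_0$. Here $\nu(0)=\infty$. Note that $\Gamma_{\nu^*}/\Lambda_j$ has no $p$-torsion.

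We first introduce Puiseux expansions. Elements of $k$ are lifted to complete local rings by their Teichm\"uller representatives. By Hensel's lemma, we can multiply the $x_j$ by units of $\hat S_j$ so that $x_{j+1}^{n_j^*}=x_j$. For $\gamma\in\Lambda_j$, let $X^\gamma$ denote the power of $x_j$ which has value $\gamma$. Since $p\nmid n_j^*$, there is $c\in k$ such that $x_{j+1}$ and $y_j/X^{\nu(y_j)}-c$ are regular parameters of $\hat S_{j+1}$. After subtracting a polynomial in $x_{j+1}$, the second of these can serve as $y_{j+1}$. Put $y=y_0$ and $\gamma_j=\sigma_{j+1}^*$. We obtain a series $\eta=\sum c_\gamma X^\gamma$, whose exponents increase to $\rho^*$, such that
$$
w_j:=y-\eta_j=X^{\gamma_{j-1}}y_j,
$$
where $\eta_j$ is the sum of the terms of $\eta$ with exponent less than $\gamma_j$. The $\gamma_j$ are exactly the exponents of $\eta$ which are not in the group generated by $\nu(x_0)$ and the smaller exponents, and for $\gamma_j$ that group is $\Lambda_j$.

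In the same way we have elements $U^\beta$ for $\beta\in\Gamma_\nu$, and a series $\zeta(U)$ for $v=v_0$. Its exponents increase to $\rho$, and its truncations $\zeta_i$ below $\sigma_{i+1}$ satisfy $v-\zeta_i(U)=U^{\sigma_i}v_i$. After scaling $u_0$ and choosing its roots suitably, there is $z$ in the maximal ideal of $\hat S_0$ with
\begin{equation}\label{eqU}
U^\beta=X^\beta(1+z)^{\beta/\nu(u_0)} .
\end{equation}
The exponent $\beta/\nu(u_0)$ has denominator prime to $p$, and the power is the binomial series.

To treat both characteristics at once, we compute in the power series rings $T_j=k[[x_j,y_j]]$. They are nested by the substitutions just described, and $T_j/(X^{\nu(p)})=\hat S_j/(p)$. If $K$ has characteristic $p$, this says that $T_j=\hat S_j$. Fix preimages of $v$ and $z$ in $T_0$, denoted by the same letters, and define $U^\beta$ in these rings by (\ref{eqU}). The substitution $y\mapsto\eta$ takes $G\in T_j$ to a generalized power series $G(\eta)$, and we write $\nu(G)$ for its order. By (\ref{eqUnit}), a nonzero $G$ is a unit times $X^{\nu(G)}$ in $T_l$ for $l\gg0$.

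The next lemma is a form of Kaplansky's analysis of pseudo convergent sequences \cite{Ka}.

\begin{Lemma}\label{LemKap}
Suppose that $G\in T_l$ is not a series in $x_l$ alone. Then there are $j_0$, a real number $\lambda$, a series $\theta\in k[[x_{j_0}]]$ and a polynomial
$$
\Psi(w)=\sum_{q\in P}c_qX^{\lambda-q\rho^*}w^q,\qquad 0\ne c_q\in k,\quad \lambda-q\rho^*\in\Gamma_{\nu^*},
$$
where $P$ is a nonempty finite subset of $\{1,p,p^2,\dots\}$, such that $E=G-\theta-\Psi(w_{j_0})$ has $\nu(E)>\lambda$.
\end{Lemma}

\begin{proof}
Let $D_m$ be the $m$-th Hasse derivative with respect to $y$, so that $D_m(T_j)\subset X^{-m\gamma_{j-1}}T_j$. For $m\ge1$ put $\lambda_m=\nu(D_mG)+m\rho^*$. These numbers are not all infinite, and $\lambda_m\ge m(\rho^*-\gamma_{l-1})$. So their minimum $\lambda$ is attained on a nonempty finite set $P$.

Suppose that $m\in P$, and let $q$ be the largest power of $p$ which divides $m$. Then $D_mG$ is a nonzero constant multiple of $D_{m-q}D_qG$. Choosing $j$ with $D_qG\in X^{\nu(D_qG)}T_j$, we get $\lambda_m\ge\lambda_q+(m-q)(\rho^*-\gamma_{j-1})$. Hence $m=q$.

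For $j>l$, Taylor's formula gives
$$
G(\eta_j)=G+\sum_{m\ge1}(D_mG)(-w_j)^m .
$$
The $m$-th term lies in $X^{m(\gamma_l-\gamma_{l-1})}T_j$, so the terms with $m$ large contribute value greater than $\lambda$, independently of $j$. Each of the other terms has value $\lambda_m-m(\rho^*-\gamma_j)$, which tends to $\lambda_m$ as $j\to\infty$. So for large $j$, we change the sum by an element of value greater than $\lambda$ if we omit the terms with $m\notin P$, and replace $D_qG$ by its leading term for $q\in P$. Take such a $j$ as $j_0$, and take $\theta=G(\eta_{j_0})$.
\end{proof}

With the notation (\ref{eqFarey}) for $S_j$, put $\gamma_j^\pm=\gamma_{j-1}+(b^\pm/n^\pm)\nu(x_j)$. Then
$$
\gamma_{j-1}\le\gamma_j^-<\gamma_j<\gamma_j^+,\qquad (\gamma_j^-,\gamma_j^+)\cap\Lambda_j=\emptyset,\qquad \lim\gamma_j^+=\rho^* .
$$

\begin{Lemma}\label{LemFarey}
If $\rho^*$ is rational, then $\gamma_j^+\le\rho^*$ for infinitely many $j$.
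\end{Lemma}

\begin{proof}
The numbers $r_j=(\rho^*-\gamma_{j-1})/\nu(x_j)$ are positive and rational, and their denominators divide that of $\rho^*/\nu(x_0)$. If $\nu(y_j)/\nu(x_j)=b/n$, then $r_{j+1}=nr_j-b$. The fraction $b/(n-1)$ is larger than $b/n$ and is not in the Farey interval. So $\gamma_j^+>\rho^*$ implies $r_j<b^+/n^+\le b/(n-1)$, which gives $r_{j+1}<r_j$. This cannot hold for all large $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropTame}]
{\it Step 1. The relation between $\zeta$ and $\eta$.}
Choose $i_0$ with $\sigma_{i_0+1}+\nu(z)>\rho$. Put
$$
G=v-\zeta_{i_0}(U),\qquad \xi=\zeta(X)-\zeta_{i_0}(X).
$$
For every $i$, the element $v-\zeta_i(U)$ has value $\sigma_{i+1}$. This remains true in the rings $T_j$, since $\sigma_{i+1}<\nu(p)$. By (\ref{eqU}), $\nu(U^\beta-X^\beta)>\rho$ for $\beta\ge\sigma_{i_0+1}$. Therefore $G(\eta)$ and $\xi$ have the same terms of exponent less than $\rho$. In particular, $\rho$ is the first accumulation point of the exponents of $G(\eta)$, and Lemma \ref{LemKap} applies to $G$.

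Let $d=\max P$. Since $\Psi$ is additive, for large $j$ we have
\begin{equation}\label{eqG}
G=\theta_j+\Psi(w_j)+E,\qquad\mbox{where }\theta_j=\theta+\Psi(\eta_j-\eta_{j_0}),
\end{equation}
and all exponents of $\theta_j$ and of the coefficients of $\Psi$ lie in $\Lambda_j$. The exponents of $\Psi(\eta-\eta_j)$ are among the numbers
\begin{equation}\label{eqExp}
\lambda-q(\rho^*-\gamma),\qquad q\in P,\quad \gamma\ge\gamma_j\mbox{ an exponent of }\eta .
\end{equation}
These accumulate only at $\lambda$, and the leading one is $\beta_j=\lambda-d(\rho^*-\gamma_j)$. As $d$ is prime to $n_j^*$, the class of $\beta_j$ generates $\Lambda_{j+1}/\Lambda_j$. So $\beta_j$ is the first exponent of $G(\eta)$ which is not in $\Lambda_j$. It follows that $\lambda$ is the first accumulation point of the exponents of $G(\eta)$. Thus $\lambda=\rho$, and
\begin{equation}\label{eqXi}
\xi\mbox{ and }\theta_j+\Psi(\eta-\eta_j)\mbox{ have the same terms of exponent less than }\rho .
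\end{equation}

{\it Step 2. The groups of exponents.}
Let $j$ be large, and let $\Delta_j\subset\Lambda_j$ be the group generated by $\nu(u_0)$ and the exponents of $\zeta$ which are less than $\beta_j$. Since $\beta_j$ is an exponent of $\zeta$ which is not in $\Delta_j$, there is $i=i(j)$ with $\beta_j=\sigma_{i+1}$ and $\Delta_j=\ZZ\nu(u_i)$. We have $\Delta_{j+1}+\Lambda_j=\Lambda_{j+1}$, so the maps of finite groups $\Lambda_j/\Delta_j\to\Lambda_{j+1}/\Delta_{j+1}$ are surjective. They are therefore bijective for large $j$. It follows that $\Lambda_j\cap\Gamma_\nu=\Delta_j$, and that $\Delta_{j+1}/\Delta_j\cong\Lambda_{j+1}/\Lambda_j$ is generated by $\beta_j$. Hence $i(j+1)=i(j)+1$. In conclusion, for large $j$ and $i=i(j)$,
\begin{equation}\label{eqLat}
\Lambda_j\cap\Gamma_\nu=\ZZ\nu(u_i),\qquad \sigma_{i+1}=\beta_j,\qquad\sigma_i=\beta_{j-1}.
\end{equation}

{\it Step 3. The choice of a parameter.}
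Fix $\tau\in\Gamma_{\nu^*}$ with
$$
\rho<\tau\le\min\{\nu(E),\ \sigma_{i_0+1}+\nu(z),\ \nu(p)\}.
$$
Put $\beta_j^+=\rho-d(\rho^*-\gamma_j^+)$, which tends to $\rho$. We take $j$ so large that the conclusions of Steps 1 and 2 hold, that $\beta_j^+<\tau\in\Lambda_j$, and that $E$ and $X^{\sigma_{i_0+1}}z$ lie in $X^\tau T_j$.

If $\rho^*$ is rational, we also require that $\gamma_j^+\le\rho^*$, as Lemma \ref{LemFarey} allows. Then $\beta_j^+\le\rho$. If $\rho^*$ is irrational, then $P=\{d\}$ and $\rho$ is irrational, because $\rho-q\rho^*$ is rational for $q\in P$. In this case we take $j$ so large that $\theta$ has no exponent in $[\rho,\beta_j^+)$.

Let $\theta'$ be the sum of the terms of $\theta_j$ of exponent less than $\beta_j^+$. In both cases, these exponents are less than $\rho$. If a number (\ref{eqExp}) is less than $\beta_j^+$, then $\gamma_j\le\gamma<\gamma_j^+$, since $q\le d$. So $\gamma\notin\Lambda_j$, and since $q$ is a power of $p$, the number (\ref{eqExp}) is not in $\Lambda_j$. By (\ref{eqXi}), $\theta'$ is therefore the sum of those terms of $\xi$ whose exponents lie in $\Lambda_j$ and are less than $\beta_j^+$. By (\ref{eqLat}), these exponents lie in $\ZZ\nu(u_i)$. Thus
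$$
H=\zeta_{i_0}(U)+\theta'(U)
$$
is a polynomial in $u_i$, which differs from $\zeta_i(U)$ only in terms of exponent greater than $\sigma_{i+1}$. So $u_i$ and $W=(v-H)/U^{\sigma_i}$ are regular parameters of $\hat R_i$.

{\it Step 4. The monomial form.}
By (\ref{eqU}), (\ref{eqG}) and the choice of $j$,
$$
v-H=\Psi(w_j)+X^{\tau'}g\quad\mbox{with }g\in T_j,\quad \beta_j^+\le\tau'\in\Lambda_j .
$$
Since $\nu(p)>\beta_j^+$, an equation of the same form holds in $\hat S_j$. Let $x',y'$ be the parameters of $\hat S_j'$ given by (\ref{eqFarey}). For $\alpha\in\Lambda_j$ and $m\in\ZZ$, the element $X^\alpha w_j^m$ is a Laurent monomial in $x',y'$, whose exponents are positive multiples of $\alpha+m\gamma_j^-$ and $\alpha+m\gamma_j^+$.

Divide each term of $v-H$ by $Z=X^{\rho-d\rho^*}w_j^d$. For the term of $\Psi$ of degree $q<d$, the two numbers are $(d-q)(\rho^*-\gamma_j^\mp)$. Such terms only occur when $\rho^*$ is rational, and then $\gamma_j^+\le\rho^*$. For $X^{\tau'}$, the two numbers are $\tau'-\rho+d(\rho^*-\gamma_j^\mp)$. In each case the first number is positive and the second is nonnegative. Hence $v-H$ is a unit multiple of $Z$ in $\hat S_j'$.

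It follows that $W$ is a unit multiple of $Z/X^{\beta_{j-1}}$. The two numbers for this monomial are $d(\gamma_j^--\gamma_{j-1})\ge0$ and $d(\gamma_j^+-\gamma_{j-1})>0$. Also, by (\ref{eqU}), $u_i$ is a unit times a positive power of $x_j$. Thus $u_i$ and $W$ are units times monomials in $x',y'$ in $\hat S_j'$. Their exponent vectors are independent, since $d\ne0$.

It remains to descend from the completions. Let $m=\nu(u_0)/\nu(u_i)$ and $l=\sigma_i/\nu(u_i)$. The local ring at the origin of
$$
\hat R_0[u_i,W]/(u_i^m-u_0,\ u_i^lW-v+H)
$$
has its maximal ideal generated by $u_i$ and $W$, so its completion maps isomorphically onto $\hat R_i$. It also has a local homomorphism to $\hat S_j'$, by what we have just shown. We obtain a local $\hat R_0$-algebra homomorphism $\hat R_i\to\hat S_j'$. Hence $S_j'=\hat S_j'\cap K^*$ dominates $R_i$.

The ideal $(W,u_i^r)$ is primary for the maximal ideal of $\hat R_i$, so it is generated by elements of $R_i$. One of them has the form $v'=\delta W+gu_i^r$ with $\delta$ a unit. Since $x'y'$ divides $u_i$, the element $v'$ is a unit multiple of $W$ in $\hat S_j'$ if $r$ is large. Finally, $u_i,x',y'$ are unit multiples of the original parameters in $R_i$ and $S_j'$. So $R_i\to S_j'$ is monomial.
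\end{proof}

\subsection{Proofs of Theorems \ref{ThmA} and \ref{ThmC}}\label{SubProof}

We first prove Theorem \ref{ThmA}. By Abhyankar's inequality (Theorem 1 \cite{Ab}), $\nu^*$ has rational rank at most 2. If it is discrete of rank 1, or has rational rank 2, then there is no defect (Section 1 and Theorem 3.7 of \cite{C3}), and Theorem 1.4 \cite{C3} gives a local monomialization.

So suppose that $\Gamma_{\nu^*}$ is a nondiscrete subgroup of $\QQ$, and that there is no local monomialization. By Proposition \ref{PropLarge}, the $n_j^*$ are bounded. Let $M$ be the product of the finitely many primes which divide infinitely many of the $n_j^*$. Then $\Gamma_{\nu^*}=\bigcup\Lambda_j\cong\ZZ[1/M]$. By Proposition \ref{PropTame}, $p$ divides $M$. This proves Theorem \ref{ThmA}.

\medskip

Statement 1) of Theorem \ref{ThmC} follows from (\ref{eqA}) and Proposition \ref{PropInf}. To prove 2), replace $R$ by a transform for which $A=A_R(\nu)<\nu(p)$. Let $u,v$ be regular parameters of $R$, choose $0\ne w\in R$ with $\nu(w)>A$, and put
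$$
S=R[x,y]/(x^p+wx-u,\ y^p+wy-v).
$$
This ring is free of rank $p^2$ over $R$, and it is local with maximal ideal $(x,y)$. So it is regular, and every extension $\nu^*$ of $\nu$ dominates it. We have $\Omega_{S/R}=S/(\alpha)\oplus S/(\beta)$, where $\alpha=px^{p-1}+w$ and $\beta=py^{p-1}+w$ have values greater than $A$. The field extension is separable, since $\alpha=\beta=w\neq 0$ in characteristic $p$.

Suppose that $R'\to S'$ is a strong local monomialization. Write $V=V_{\nu^*}$ and $\Omega=\Omega_{S'/R}\otimes V$. The $k$-algebra $S'/m_{R'}S'$ has one generator, so $\Omega_{S'/R'}$ is cyclic. The element $g=J(R'/R)$ annihilates $\Omega_{R'/R}$, so $g\Omega$ is cyclic. Further, $\nu(g)<A$.

The Jacobian matrix of $S'/S$ is square with nonzero determinant, so it is injective over $V$. By the Jacobi--Zariski sequence, $\Omega_{S/R}\otimes V\to\Omega$ is injective. Thus $g\Omega$ contains $g(V/(\alpha)\oplus V/(\beta))$, which requires two generators. But over a valuation ring, a finitely generated submodule of a cyclic module is cyclic. This contradiction proves Theorem \ref{ThmC}.

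\section{Counterexamples with value group $\ZZ[1/M]$}

In this section we prove Theorem \ref{ThmB}. We may assume that $M$ is squarefree. We first construct a purely inseparable extension for which the integer $a$ of Lemma \ref{LemH} jumps inside every Farey interval. We then deform it to a separable extension.

\subsection{The valuation}

Let $d>M$ be a power of $p$, and put
$$
Q=pd,\qquad r=d-p+1,\qquad c=r\,\frac{pd-1}{p-1}.
$$
Since $r\equiv1-p \pmod d$, we have $c\equiv 1\pmod d$. Write $c=Td+1$.

\begin{Lemma}\label{LemEx}
In $k[[x,y]]$, let $u=x^p(1+y)$, $v=y^d$ and $w=y-x^r$. Give $x$ and $w$ the weights $1$ and $c/d$. There are $\phi\in uk[u]$ and $0\ne c_0\in k$ such that
$$
v-\phi=w^d+c_0x^c+\mbox{terms of weight greater than }c .
$$
\end{Lemma}

\begin{proof}
For a positive integer $e$ whose $p$-part is $q\le d$, put $\bar e=e+r(q-1)/(p-1)$. We show by induction on $q$ that $x^e$ is congruent to a nonzero constant multiple of $x^{\bar e}$, modulo $uk[u]$ and terms of weight greater than $\bar e$. This is trivial if $q=1$. If $q>1$, expand
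$$
x^e-u^{e/p}=x^e-x^e\left(1+x^{rq/p}+w^{q/p}\right)^{e/q}.
$$
The terms which involve $w$ have weight at least
$$
e+\frac{cq}{pd}=e+r\,\frac{q-q/(pd)}{p-1}>\bar e .
$$
The other terms are constant multiples of $x^{e_l}$, where $e_l=e+lrq/p$ and $l\ge1$. The coefficient for $l=1$ is $-e/q\neq 0$. If $p\mid l$, then $e_l\ge e+rq>\bar e$. If $p\nmid l$, then $e_l$ has $p$-part $q/p$, and $\bar e_l=\bar e+(l-1)rq/p$. The claim now follows from the induction hypothesis.

Finally, $v=w^d+x^{rd}$, and $\bar e=c$ for $e=rd$.
\end{proof}

Let $K^*=k(x,y)$, $S=S_0=k[x,y]_{(x,y)}$ and $f=x^p(1+y)$. Put $L=(K^*)^Q(f)=k(f,y^d)$. We construct iterated quadratic transforms $S_j$ of $S_0$. Let $F_j$ be the quotient field of $\hat S_j$ and let $L_j=F_j^Q(f)$. We require that $\hat S_j$ have regular parameters $X,Y$ such that $x$ is a unit times a power of $X$, and
\begin{equation}\label{eqState}
X^p(1+Y)\in L_j .
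\end{equation}
This holds for $j=0$.

Suppose that it holds for $j$, and let $u_j=X^p(1+Y)$. This is not a $p$-th power, so $L_j=F_j^Q(u_j)$ by comparing degrees. From $u_j^d=X^Q(1+Y^d)$, we see that $L_j$ is the quotient field of $k[[u_j,Y^d]]$. Let $w=Y-X^r$ and $v_j=Y^d-\phi(u_j)$, as in Lemma \ref{LemEx}. Then $k[[u_j,Y^d]]=k[[u_j,v_j]]$. Let $S_{j+1}$ be the iterated quadratic transform of $S_j$ whose completion has the parameters $X_1,Y_1$ defined by
$$
X=X_1^M(1+Y_1),\qquad w=X^TX_1 .
$$
The $X_1$-adic order is proportional to the monomial valuation in $X,w$ with weights $1$ and $T+1/M$. Since $T+1/M>c/d$, Lemma \ref{LemEx} gives $v_j=c_0X^c(1+X_1g)$ for some $g\in\hat S_{j+1}$. The integer $cM/p$ is prime to $p$, so
$$
v_j=c_0\left(X_1^p(1+Y_2)\right)^{cM/p},
$$
where $X_1,Y_2$ are regular parameters of $\hat S_{j+1}$. Both the $(cM/p)$-th and the $Q$-th power of $X_1^p(1+Y_2)$ lie in $L_{j+1}$. Hence (\ref{eqState}) holds for $j+1$.

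By the argument for (\ref{eqUnit}), $\bigcup S_j$ is the ring of a valuation $\nu^*$. We normalize it by $\nu^*(x)=1$, so that its value group is $\ZZ[1/M]$. The $S_j$ are the rings of Subsection \ref{SubChar}, with $b/n=T+1/M$ at each stage. The Farey interval is $(T,T+1/(M-1))$, and $\sigma_\infty^*$ is finite.

For irrational $t\in(T,T+1/M)$, let $\mu_{j,t}$ be the monomial valuation of $\hat S_j$ which gives $X$ and $w$ the values $M^{-j}$ and $tM^{-j}$. It dominates $S_j'$, and $\mu_{j,t}\le\nu^*$ on $S$. The field $K^*$ is dense in $F_j$ for $\mu_{j,t}$, so $L$ is dense in $L_j$, and $L$ and $L_j$ have the same value group. By Lemma \ref{LemEx}, the values of $u_j$ and $v_j$ are $pM^{-j}$ and $\min\{dt,c\}M^{-j}$. If $dt<c$, these are rationally independent, and so they generate the value group of $L_j$. If $dt>c$, they generate $M^{-j}\ZZ$. Therefore
\begin{equation}\label{eqJump}
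\mu_{j,t}(L^\times)\cap\QQ=\left\{\begin{array}{ll}
pM^{-j}\ZZ&\mbox{ if }T<t<T+1/d,\\
M^{-j}\ZZ&\mbox{ if }T+1/d<t<T+1/M .
\end{array}\right.
\end{equation}

\subsection{The separable extension}

Let $B=k[U,V]_{(U,V)}$, and define $\psi:B\to S$ by $\psi(U)=f^p$ and $\psi(V)=y^Q$. The quotient field of its image is $L^p$. The number $A=A_B(\nu^*\circ\psi)$ is finite by Lemma \ref{LemH}. By Lemma \ref{LemOrder} and (\ref{eqA}), $A_B(\mu_{j,t}\circ\psi)\le A$ for all $j$ and $t$. Choose a multiple $e$ of $p$ with $e>\max\{2A,p^2\}$, and put
$$
u=f^p+x^{e+1},\qquad v=y^Q+x^ey,\qquad R=k[u,v]_{(u,v)},\qquad K=k(u,v).
$$
Then $du=x^e\,dx$ and $dv=x^e\,dy$, so $K^*/K$ is finite and separable. Let $\psi':B\to S$ take $U,V$ to $u,v$.

\begin{Lemma}\label{LemPert}
If $\mu$ is $\nu^*$ or one of the $\mu_{j,t}$, then $\mu\circ\psi'=\mu\circ\psi$.
\end{Lemma}

\begin{proof}
Let $B'$ be a transform of $B$ along $\mu\circ\psi$, and let $g\in m_{B'}$ have minimal value $\varepsilon$. Suppose that $\psi$ and $\psi'$ define local homomorphisms $B'\to V_\mu$ which agree modulo elements of value at least $e'$, where $e'>\varepsilon$. Then they define homomorphisms on $B'[m_{B'}/g]$ which agree modulo elements of value at least $e'-\varepsilon$. So they have the same center there, and both define local homomorphisms on the next transform, with the same congruence.

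We start with $e'=e>A$ on $B$, and the sum of all the $\varepsilon$ is at most $A$. So the two valuations have the same sequence of transforms, and hence the same valuation ring. They also agree on $U$.
\end{proof}

Thus $A_R(\nu)=A$ for $\nu=\nu^*|K$, and
\begin{equation}\label{eqKL}
\mu_{j,t}(K^\times)=p\,\mu_{j,t}(L^\times).
\end{equation}

\subsection{Proof of Theorem \ref{ThmB}}

Suppose that $R'\to S'$ is a local monomialization of $R\to S$ along $\nu^*$, with regular parameters $u',v'$ in $R'$ and $x',y'$ in $S'$.

We first show that $x'$ and $y'$ both divide $x$. Suppose that $y'$ does not. The Jacobian $J(S'/R')$ is divisible by $u'v'/(x'y')$. It also divides $J(S'/S)J(S/R)$, which divides a power of $x$. So $y'$ divides $u'v'$ exactly once, and we may assume that $v'=\delta(x')^my'$ with $\delta$ a unit. The coefficient of $dy'$ in $dv'$ is a unit times $(x')^m$, so its value is less than $\nu(v')$. As $v'=0$ is a regular curve, $\nu(v')$ is the sum of the values of the maximal ideals of those transforms of $R'$ through which the curve passes. Thus $\nu(v')\le A$.

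On the other hand,
$$
J(R'/R)\,dv'\in R'\,du+R'\,dv\subset x^e\,\Omega_{S'/k},
$$
and $\nu(J(R'/R))\le A$. So the coefficient of $dy'$ in $dv'$ has value at least $e-A>A$. This is a contradiction.

So $x$ has the two prime factors $x'$ and $y'$ in $S'$. Then $S'$ lies between $S_j$ and $S_j'$ for some $j$, and $x',y'$ are unit multiples of the parameters given by the Euclidean algorithm. The remaining transforms up to $S_j'$ are monomial in these parameters, so we may assume that $S'=S_j'$.

For each irrational $t\in(T,T+1/M)$, the valuation $\mu_{j,t}$ dominates $S_j'$. It gives rationally independent values to $x',y'$, and hence to $u',v'$. So $\mu_{j,t}(K^\times)$ consists of the values of the Laurent monomials in $u',v'$. Such a monomial has rational value exactly when its exponent vector in $x',y'$ is proportional to that of $x$, and then its value does not depend on $t$. Thus $\mu_{j,t}(K^\times)\cap\QQ$ is independent of $t$. This contradicts (\ref{eqJump}) and (\ref{eqKL}), and completes the proof of Theorem \ref{ThmB}.

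\end{document}
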